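\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\mathbf e}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bth}{\bm\theta}
\newcommand{\bs}{\bm\sigma}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ex}{\mathrm e}

\begin{document}

\title{\textbf{Carroll limit of Lovelock-Cartan gravity in any dimension and Birkhoff's theorem with torsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ultra-relativistic limit of Lovelock-Cartan gravity in arbitrary dimension. We show that it yields, up to exact forms, every Carroll invariant Lagrangian that is an exterior polynomial in the vielbeins and field strengths. The vacuum equations without space torsion are integrated in time, under a non-degeneracy condition and with no symmetry assumed. We then determine exactly when Birkhoff's theorem holds if torsion and time dependence are both allowed. In four dimensions and in six or more, spherical symmetry forces the torsion to vanish if and only if the theory has no degenerate maximally symmetric vacuum. The solution, connection included, is then of Schwarzschild-Lovelock or Nariai type. Five dimensions are exceptional: every Gauss-Bonnet theory with two distinct vacua has spherically symmetric solutions with torsion. We find them in closed form, and some are smooth everywhere. The criterion and the static solutions carry over to Lorentzian signature, where earlier examples required tuned couplings.
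\end{abstract}

\tableofcontents

\section{Introduction}

When the speed of light is sent to zero, the light cones of General Relativity collapse and Lorentzian geometry gives way to Carrollian geometry. In the first order formalism this ultra-relativistic (UR) limit is a contraction of the local symmetry algebra. Applied to the Einstein-Hilbert (EH) action, it gives the Carroll gravity of \cite{Bergshoeff}, which was shown in \cite{Campoleoni} to be the magnetic theory of \cite{Henneaux,Hansen}. The spherically symmetric sector of that theory is well understood \cite{CBH,Sengupta}, and in four dimensions it has solutions whose rotation is carried by the connection \cite{Kerroll}.

The EH action is one member of the Lovelock-Cartan (LC) family \cite{Lovelock,MZ}, which also contains higher powers of the curvature and explicit torsion. Guerrieri and Sobreiro \cite{GS} obtained the UR limit of the four-dimensional LC action, named it Carroll-Cartan gravity, and verified Birkhoff's theorem under the assumption of vanishing torsion. Figueroa-O'Farrill, Have, Prohazka and Salzer \cite{FHPS} then listed all the invariant Carrollian 4-forms and showed that the torsional term does not change the vacuum solutions. A three-dimensional model with torsion appears in \cite{TCG}, and limits of quadratic metric theories in \cite{TK}. As far as we know, the limit has not been studied in the dimensions where the higher Lovelock terms are dynamical.

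In those dimensions the vacuum equations no longer force the torsion to vanish, and Birkhoff's theorem needs a new proof even in Lorentzian signature. The versions in \cite{Zegers,DF} assume the Levi-Civita connection. The five-dimensional spherically symmetric solutions with torsion that we know of need either the Chern-Simons value of the couplings \cite{CGT} or a second tuning, found by Canfora, Giacomini and Willison \cite{CGW}. The black holes of Cvetkovi\'c and Simi\'c \cite{CS1,CS2} belong to this second class.

The first part of this work extends the actions of \cite{GS,FHPS} to $n+1$ dimensions. We prove that the UR limit misses no polynomial Carroll invariant Lagrangian, and we integrate the vacuum equations without space torsion.

The second part concerns Birkhoff's theorem. The Lovelock couplings are the coefficients of Wheeler's polynomial $w(y)=\sum_k a_ky^k$ \cite{Wheeler}, whose real roots are the curvatures of the maximally symmetric vacua. Let $n\geq3$, let $w$ be non-constant, and let the torsional couplings be arbitrary. Our main result is that \emph{all spherically symmetric vacuum solutions are torsion free if and only if}
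\begin{equation}
\begin{gathered}
w\text{ has no multiple real root and,}\\
\text{if }n=4\text{ and }a_2\neq0,\ w\text{ has no real root at all.}
\end{gathered}\label{crit}
\end{equation}
No staticity is assumed. When \eqref{crit} holds we find all the spherically symmetric solutions. For $n\geq4$ the same criterion for vanishing torsion holds in Lorentzian LC gravity. The five-dimensional clause is due to a new family of exact solutions, which exists on an open set of couplings.

Section \ref{LC} recalls LC gravity and fixes the notation. Section \ref{IW} performs the contraction and classifies the invariant Lagrangians. Section \ref{CC} studies the field equations in general dimension, and Section \ref{five} treats five dimensions. Section \ref{Lor} returns to Lorentzian signature, and Section \ref{final} collects the conclusions.

\section{Lovelock-Cartan gravity}\label{LC}

Spacetime has dimension $n+1\geq3$ and signature $(-,+,\dots,+)$. Lorentzian fields carry a hat: $\hat e^A$ is the vielbein, and $\hat T^A$ and $\hat R^{AB}$ are the torsion and curvature of the connection $\hat\omega^{AB}$. All fields are smooth, vielbeins are invertible, and wedge signs are omitted.

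To avoid Levi-Civita symbols we use a version of the algebra of double forms \cite{Kulkarni}. Let $\xi_A$ be generators that anticommute with each other and with 1-forms, and set
\begin{equation}
\hat\be=\hat e^A\xi_A\;,\qquad\hat\bR=\hat R^{AB}\xi_B\xi_A\;,\qquad\hat\bT=\hat T^A\xi_A\;.
\end{equation}
The first two are even and commute with everything. Constant curvature $y$ means $\hat\bR=y\hat\be^2$. Define
\begin{equation}
W(r,u)=\sum_{0\leq2k\leq n}a_k\,r^{n-2k}u^k=r^nw(u/r^2)\;.\label{W}
\end{equation}
We give $r$ weight one and $u$ weight two, and subscripts $r,u$ denote partial derivatives. Let $F(r,u)$ be a polynomial of weight $n+1$ with $F_r=W$. The Lovelock Lagrangian is the coefficient of $\xi_1\cdots\xi_n\xi_0$ in $F(\hat\be,\hat\bR)$. Up to an overall sign and the Euler form, it equals $\sum_k\frac{a_k}{n+1-2k}\,\epsilon\,\hat R^k\hat e^{\,n+1-2k}$.

The LC Lagrangian \cite{MZ} adds an arbitrary $(n+1)$-form $\hat L_T$ that is a polynomial in
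\begin{equation}
\hat e_A(\hat R^k)^A{}_B\hat e^B\;,\qquad\hat T_A(\hat R^k)^A{}_B\hat e^B\;,\qquad\hat T_A(\hat R^k)^A{}_B\hat T^B\;,\qquad(\hat R^k)^A{}_A\;.\label{tors}
\end{equation}
Lorentz Chern-Simons forms, which are not strictly invariant, are not included.

Let $\hat\eta=\delta\hat\omega^{AB}\xi_B\xi_A$, and let $\simeq$ denote equality up to exact forms. Since $\delta\hat\bR$ is the covariant derivative of $\hat\eta$, one integration by parts and the Bianchi identity give
\begin{equation}
\delta F(\hat\be,\hat\bR)\simeq\delta\hat\be\;W(\hat\be,\hat\bR)-\hat\bT\,W_u(\hat\be,\hat\bR)\,\hat\eta\;.\label{varL}
\end{equation}

\section{Carroll contraction and invariant forms}\label{IW}

Split $A=(0,a)$ with $a=1,\dots,n$, and put\footnote{Our $\theta^a$ is $-1/2$ times that of \cite{GS}, and $c$ is the inverse of the contraction parameter used there.} $\hat e^0=cq$, $\hat e^a=e^a$, $\hat\omega^{0a}=c\theta^a$ and $\hat\omega^{ab}=\omega^{ab}$. With $D$ the covariant derivative of $\omega$, the space torsion, time torsion, space curvature and boost curvature are
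\begin{equation}
T^a=De^a\;,\quad\Q=dq+\theta_ae^a\;,\quad R^{ab}=d\omega^{ab}+\omega^a{}_c\omega^{cb}\;,\quad S^a=D\theta^a\;.
\end{equation}
Write $\be=e^a\xi_a$, likewise $\bth$, $\bT$ and $\bS$, and $\bR=R^{ab}\xi_b\xi_a$. Then
\begin{equation}
\hat\be=\be+cq\xi_0\;,\qquad\hat\bR=\bR+c^2\bth^2+2c\bS\xi_0\;,\qquad\hat\bT=\bT-c^2q\bth+c\Q\xi_0\;.\label{split}
\end{equation}
At $c=0$ the gauge symmetries are the $SO(n)$ rotations and the Carroll boosts
\begin{equation}
\delta q=-\lambda_ae^a\;,\quad\delta\theta^a=D\lambda^a\;,\quad\delta\Q=-\lambda_aT^a\;,\quad\delta S^a=R^{ab}\lambda_b\;,\label{boost}
\end{equation}
which leave $e^a$ and $\omega^{ab}$ fixed. They preserve the degenerate metric $h=e^a\otimes e_a$ and the vector $v$ defined by $\iota_vq=1$, $\iota_ve^a=0$.

Let $\langle\cdot\rangle$ extract the coefficient of $\xi_1\cdots\xi_n$, with the forms placed on the left. We abbreviate $\bW=W(\be,\bR)$, $\bW_u=W_u(\be,\bR)$, and so on. After division by $c$, the Lovelock Lagrangian tends to
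\begin{equation}
L_F=\langle q\bW+2\bS\,F_u(\be,\bR)\rangle\;.\label{LF}
\end{equation}
Its boost invariance follows by applying $\lambda_a\partial/\partial\xi_a$ to $F(\be,\bR)$, which vanishes because it has degree $n+1$ in the $\xi_a$. The form $\hat L_T$ tends to the same polynomial $L_T$ in the spatial versions of \eqref{tors}, built from $e^a$, $T^a$ and $R^{ab}$.

A contracted algebra can have more invariants than its parent, so we check that nothing has been missed. Let $L$ be an $(n+1)$-form that is a polynomial with constant coefficients in $q,e,\Q,T,R,S$, invariant under rotations and boosts. The values of these forms at a point are arbitrary, apart from the open condition on the vielbein, and the degree of $L$ does not exceed the dimension. We may therefore treat them as free graded-commuting variables. Reflections map boosts to boosts, so the parts of $L$ that are even and odd under a spatial reflection are separately invariant. We shall use the following count: the form degree exceeds the number of indices by $0$ for $e$ and $R$, by $1$ for $q$, $T$ and $S$, and by $2$ for $\Q$.

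\emph{Even part.} Each index value occurs an even number of times in each monomial. A monomial $m$ containing $q$, $\Q$ or $S$ has at most $n$ indices, so some value $a$ does not occur in it. The boost along $a$ replaces one factor $q$, $\Q$ or $S^b$ by $-e^a$, $-T^a$ or $R^{ba}$. Each monomial so obtained from $m$ contains the value $a$ exactly once. This identifies the replaced factor, so no other monomial of $L$ can produce it. Hence the coefficient of $m$ vanishes. The even part is thus an $O(n)$ invariant of $e,T,R$. By the first fundamental theorem of invariant theory \cite{Weyl}, all its indices are contracted with $\delta_{ab}$, and it has the form $L_T$.

\emph{Odd part.} By the same theorem, each term contains one $\epsilon_{a_1\dots a_n}$ and possibly some $\delta$'s. At most $n+1$ indices are available, so there is no $\delta$, and exactly one factor is $q$, $S$ or $T$. The odd part is then
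\begin{equation}
\langle q\,U_1(\be,\bR)+2\bS\,U_2(\be,\bR)+\bT\,U_3(\be,\bR)\rangle\;.
\end{equation}
The last term is boost invariant and equals $d\langle H(\be,\bR)\rangle$, where $H_r=U_3$. Subtracting it and an $L_F$ with $F_u=U_2$ leaves a term $q\langle U(\be,\bR)\rangle$, which is invariant only if $e^1\langle U(\be,\bR)\rangle=0$. For $k\geq1$, the form $e^1\langle\be^{n-2k}\bR^k\rangle$ contains $e^1R^{12}\cdots R^{2k-1,2k}e^{2k+1}\cdots e^n$ with non-zero coefficient. So $U\propto r^n$, and the remainder is the $L_F$ with $F\propto r^{n+1}$.

We conclude that \emph{the invariant polynomial Lagrangians are exactly}
\begin{equation}
L=L_F+L_T+d\langle H(\be,\bR)\rangle\;,\label{class}
\end{equation}
\emph{with $H$ of weight $n$. Up to the exact term, each is the UR limit of an LC Lagrangian.} For $n=3$ the three pieces contain $3+3+2$ forms, which span the eight found in \cite{FHPS}.

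\section{Carroll-Cartan gravity}\label{CC}

From now on $w$ is non-constant, $L_T$ is arbitrary, and there is no matter.

\subsection{Action and field equations}\label{eqs}

The action is $\int(L_F+L_T)$. The rescaled Lorentzian Lagrangian is a polynomial in $c$, so variation commutes with the limit. Insert \eqref{split} and $\hat\eta=\eta+2c\,\delta\bth\,\xi_0$, with $\eta=\delta\omega^{ab}\xi_b\xi_a$, in \eqref{varL}. This gives
\begin{equation}
\delta L_F\simeq\langle\delta q\,\mathcal E_q-2\delta\bth\,\mathcal E_\theta+\delta\be\,\mathcal E_e+\mathcal E_\omega\,\eta\rangle\;,
\end{equation}
where
\begin{equation}
\begin{aligned}
\mathcal E_q&=\bW\;,&\qquad\mathcal E_e&=q\bW_r+2\bS\bW_u\;,\\
\mathcal E_\theta&=\bT\bW_u\;,&\qquad\mathcal E_\omega&=\Q\bW_u+\bT(q\bW_{ru}+2\bS\bW_{uu})\;.
\end{aligned}\label{feq}
\end{equation}
For $L_T=0$ the field equations set these four expressions to zero. A non-zero $L_T$ contributes only to the equations of $e$ and $\omega$.

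For $n=3$ the torsions vanish \cite{FHPS}. We include the short argument. The equation $\mathcal E_\theta=0$ reads $T^ae^b=T^be^a$. The only dynamical term in $L_T$ is $T^aT_a$, and its $\omega$-variation vanishes by this equation. Hence $\mathcal E_\omega=0$, that is, $\Q e^a=T^aq$. Contracting the first equation with $v$ gives $\iota_vT^a=\kappa_ae^a$ (no sum) with $\kappa_a+\kappa_b=0$ for $a\neq b$, so $\iota_vT^a=0$. Contracting the second gives $T^a=(\iota_v\Q)e^a$. The first equation now forces $\iota_v\Q=0$. Thus $T^a=0$, and $\Q e^a=0$ gives $\Q=0$.

For $n=4$ the only possible term in $L_T$ is $T_aR^{ab}e_b=\frac12d(T_aT^a)$, so $L_T$ plays no role.

\subsection{Solutions without space torsion}\label{gen}

Suppose $T^a=0$, with no symmetry assumed. Since $R^a{}_be^b=DT^a$, the spatial invariants \eqref{tors} are at least quadratic in $T$ and $DT$, except for the traces, $e_aT^a$, and $e_aR^{ab}e_b=T_aT^a-d(e_aT^a)$. Polynomials in the traces are closed and have exact variation. The only part of $L_T$ that matters is therefore $e_aT^aP$, where the $(n-2)$-form $P$ is a polynomial in the traces. It can be non-zero only for $n\equiv2\pmod4$. At $T^a=0$,
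\begin{equation}
\delta L_T\simeq\delta\omega^{ab}e_be_aP\;.\label{varP}
\end{equation}

Choose local coordinates with $v=\partial_t$, boost to $q=dt$, and rotate to $\iota_v\omega^{ab}=0$. Then $T^a=0$ says that $e^a$ is a $t$-independent coframe on an $n$-manifold $\Sigma$ and that $\omega$ is its Levi-Civita connection. The equation $\mathcal E_q=0$ is the single scalar condition
\begin{equation}
\langle W(\be,\bR)\rangle=0\label{ham}
\end{equation}
on the metric $h$. Define the $(n-1)$-forms
\begin{equation}
\Pi_a=2\langle\xi_a\bth\bW_u\rangle\;,\qquad G_a=\langle\xi_a\bW_r\rangle=G_{ab}*e^b\;,
\end{equation}
where $*$ is the Hodge dual on $\Sigma$. The tensor $G_{ab}$ is the Lovelock tensor of $h$.

We call $h$ \emph{non-degenerate} if the linear map $\theta\mapsto\Pi$ is invertible on spatial forms $\theta_a=\theta_{ab}e^b$. Note that
\begin{equation}
\langle\xi_a\bth\,\be^{n-2}\rangle\propto(\theta^c{}_c\delta_{ab}-\theta_{ba})*e^b\;,\label{lin}
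\end{equation}
with a non-zero constant factor. Non-degeneracy thus holds for every $h$ if $w$ is linear. For general $w$ it holds whenever the curvature is close to a constant $y$ with $w'(y)\neq0$.

Assume that $h$ is non-degenerate. Contracting the $\omega$ equation with $v$ gives $(\iota_v\theta_a)e^a\bW_u=0$. The spatial form $(\iota_v\theta_a)e^a\xi_1$ is then in the kernel of the map above, so $\iota_v\theta^a=0$.

Next, the derivation $e_a\partial/\partial\xi_a$ annihilates $\be$ and $\bR$, sends $\bth$ to $\Q$, and sends $\eta$ to $2\delta\omega^{ab}e_b\xi_a$. Apply it to $\bth\bW_u\eta$ and to $\bW_r\eta$, which both vanish by their degree in $\xi$. We get
\begin{equation}
\langle\Q\bW_u\eta\rangle=-\delta\omega^{ab}e_b\Pi_a\;,\qquad\delta\omega^{ab}e_bG_a=0\;.
\end{equation}
So $G_{ab}$ is symmetric, and by \eqref{varP} the $\omega$ equation says that $\Pi_a-e_aP$ is also dual to a symmetric tensor. Since $D\bW_r=D\bW_u=0$, the equation $\mathcal E_e=0$ reads $D(\Pi_a+tG_a)=0$. Moreover $D(e_aP)=0$.

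Therefore, \emph{the non-degenerate solutions with $T^a=0$ are locally given by a metric $h$ obeying \eqref{ham} and by}
\begin{equation}
\Pi_a=(\pi_{ab}-t\,G_{ab})*e^b+e_aP\;,\qquad\pi_{ab}=\pi_{ba}\;,\quad\partial_t\pi_{ab}=0\;,\quad\nabla^b\pi_{ab}=0\;.\label{gensol}
\end{equation}
The boost connection follows algebraically. Conversely, any spatial $\theta$ obeying \eqref{gensol} on a metric obeying \eqref{ham} is a solution, even if $h$ is degenerate. The torsional couplings have no effect on the data $(h,\pi)$. For linear $w$ and $P=0$ one recovers the equations of magnetic gravity \cite{Henneaux,Campoleoni} at unit lapse.

\subsection{Spherically symmetric solutions}\label{sph}

We now drop every assumption on the torsion. Let $n\geq3$, and let $SO(n)$ act with orbits $S^{n-1}$, preserving $v$, $h$ and the connection.

\subsubsection{Reduced equations}\label{red}

Locally, spacetime is $B\times S^{n-1}$ with $B$ two-dimensional. Let $\sigma^i$, $i=2,\dots,n$, be an orthonormal coframe of the unit sphere, with Levi-Civita connection $\bar\omega^{ij}$. The isotropy group fixes no direction tangent to the sphere. Hence we may take $q$ and $e^1=E$ to be 1-forms on $B$, and $e^i=r\sigma^i$ with $r>0$ a function on $B$. The connection differs from $\bar\omega$ by an isotropy invariant tensor, so
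\begin{equation}
\theta^1=A\;,\quad\theta^i=\phi\sigma^i\;,\quad\omega^{i1}=\psi\sigma^i\;,\quad\omega^{ij}=\bar\omega^{ij}+\chi\epsilon^{ijk}\sigma^k\;.\label{ansatz}
\end{equation}
Here $A$ is a 1-form and $\phi,\psi,\chi$ are functions on $B$, and $\chi$ is present only for $n=4$. For $n=3$ there are three further terms containing $\epsilon^{ij}$. They are excluded by $T^a=\Q=0$, proved in Section \ref{eqs}.

Put $\bs=\sigma^i\xi_i$ and
\begin{equation}
s=\chi^2\;,\qquad u=1-\psi^2-s\;,\qquad\tau=dr-\psi E\;,\qquad\beta=d\phi-\psi A\;.
\end{equation}
For $n=4$ put also $\nu=\epsilon^{ijk}\sigma^j\sigma^k\xi_i$ and $\rho=\epsilon^{ijk}\sigma^k\xi_j\xi_i$. These are odd and obey
\begin{equation}
\bs\nu=\bs\rho=\nu^2=\rho^2=0\;,\qquad\rho\nu=2\bs^3\;.\label{prod}
\end{equation}
We have $\be=E\xi_1+r\bs$, and the field strengths are
\begin{equation}
\begin{aligned}
\Q&=dq+AE\;,&\quad\bR&=u\bs^2-2d\psi\,\xi_1\bs+d\chi\,\rho-2\psi\chi\,\xi_1\nu\;,\\
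\bT&=dE\,\xi_1+\tau\bs-r\chi\nu\;,&\quad\bS&=dA\,\xi_1+\beta\bs-\phi\chi\nu\;.
\end{aligned}\label{fs}
\end{equation}

The Lagrangian $L_T$ does not contribute to the equations. For $n=3,4$ this follows from Section \ref{eqs}. For $n\geq5$, its Euler-Lagrange expressions are $n$-forms with at most two free indices, built from $e,T,R$ and $\delta_{ab}$. The forms $e^a,T^a,R^{ab}$ are unchanged if we reverse one $\sigma^i$ together with the frame direction $i$. So in a non-zero term each value $i$ occurs an even number of times among the $\sigma$'s and the free indices. This is impossible, because an $n$-form contains at least $n-2\geq3$ different $\sigma^i$.

For a function $U(r,u)$ define the 1-form
\begin{equation}
[U]=U_rE-2U_ud\psi\;.
\end{equation}
If $\chi=0$ and $U$ is a polynomial of weight $k$, then $\xi_1^2=0$ gives $U(\be,\bR)=U\bs^k+[U]\xi_1\bs^{k-1}$. The terms in $\chi$ are evaluated with \eqref{prod}. Since $\bs^n=0$ and 3-forms on $B$ vanish, the field equations \eqref{feq} are equivalent to
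\begin{subequations}\label{R}
\begin{align}
[W]+4a_2\psi\,ds&=0\;,\label{Ra}\\
W_u\tau-2a_2r\,ds&=0\;,\label{Rb}\\
W_udE+\tau[W_u]&=0\;,\label{Rc}\\
W_rq+2W_u\beta-4a_2\phi\,ds&=0\;,\label{Rd}\\
2W_udA+q[W_r]+2\beta[W_u]&=0\;,\label{Re}\\
W_u\Q+\tau(W_{ru}q+2W_{uu}\beta)&=0\;,\label{Rf}\\
\chi\big(a_1r\,qE+2a_2(r\,dA-\psi\Q-\phi\,dE)\big)&=0\;.\label{Rg}
\end{align}
\end{subequations}
In order, these are the coefficient of $\xi_1\bs^{n-1}$ in $\mathcal E_q$, those of $\bs^{n-1}$ and $\xi_1\bs^{n-2}$ in $\mathcal E_\theta$, the same two in $\mathcal E_e$, and those of $\bs^{n-2}$ and $2\xi_1\nu$ in $\mathcal E_\omega$.

\subsubsection{Birkhoff's theorem}\label{birk}

Assume that $\chi=0$, as is automatic for $n\neq4$, and that $w$ has no multiple real root.

Suppose $W_u=0$ at some point. Then \eqref{Ra} gives $W_r=0$ there, and $nW=rW_r+2uW_u$ gives $W=0$. By \eqref{W}, $u/r^2$ is a multiple root of $w$, a contradiction. So $W_u$ vanishes nowhere. Equations \eqref{Rb}, \eqref{Rc} and \eqref{Rf} now give $\tau=0$, $dE=0$ and $\Q=0$ in turn. \emph{Both torsions vanish.}

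Write $E=dx$, let a prime denote $d/dx$, and define $g=W_r/2W_u$ and $V=g_r-2gg_u$. From $\tau=0$ and \eqref{Ra}, the functions $r$ and $\psi$ depend only on $x$, with
\begin{equation}
r'=\psi\;,\qquad\psi'=g\;,\qquad\text{hence}\qquad\psi''=V\psi\;,\qquad W(r,1-\psi^2)=\mu\;,\label{ode}
\end{equation}
where $\mu$ is constant. Equation \eqref{Rd} gives $\beta=-\psi'q$. Since $[W_r]=2g[W_u]+2W_uVdx$, equation \eqref{Re} gives $dA=-Vq\,dx$.

It remains to determine $q$, $A$ and $\phi$. This step is needed because vanishing torsion does not fix a Carroll connection. We solve a slightly more general system, which will return in Section \ref{five}. Let $J>0$, $V$ and $Y$ be functions of $x$ with $(JY')'=JVY$, and consider
\begin{equation}
J\,d(q/J)+A\,dx=0\;,\qquad dA=-Vq\,dx\;,\qquad d\Phi=YA-Y'q\;.\label{sys}
\end{equation}
The present case is $J=1$, $Y=\psi$, $\Phi=\phi$. Radial boosts act by $(q,A,\Phi)\mapsto(q-\lambda dx,\,A+d\lambda,\,\Phi+Y\lambda)$.

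Choose $t$ and a boost so that $q=Jdt$. The general solution of \eqref{sys} is then
\begin{equation}
A=\big(\alpha(x)-tJV\big)dx\;,\qquad\Phi=\Phi_0(x)-tJY'\;,\qquad\Phi_0'=Y\alpha\;.
\end{equation}
A shift $t\mapsto t+\vartheta(x)$, combined with the boost $\lambda=-J\vartheta'$, preserves the gauge and acts by
\begin{equation}
\alpha\mapsto\alpha+JV\vartheta-(J\vartheta')'\;,\qquad\Phi_0\mapsto\Phi_0+J(Y'\vartheta-Y\vartheta')\;.
\end{equation}
Solving a linear equation for $\vartheta$ sets $\alpha=0$, and $\Phi_0$ becomes constant. If $Y\not\equiv0$, then $Y$ and $Y'$ have no common zero, and the initial data of $\vartheta$ can be chosen to remove this constant. In that case the solution is unique up to gauge:
\begin{equation}
q=Jdt\;,\qquad A=-tJVdx\;,\qquad\Phi=-tJY'\;.\label{nf}
\end{equation}
Where $Y\neq0$, the time $\bar t=t/Y$ and the boost $\lambda=\bar tJY'$ bring it to the static form
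\begin{equation}
q=JY\,d\bar t\;,\qquad A=JY'\,d\bar t\;,\qquad\Phi=0\;.\label{static}
\end{equation}

There are thus two possibilities. If $\psi\not\equiv0$, the solution is \eqref{ode} and \eqref{nf}, which is smooth across the isolated zeros of $\psi$. Away from them, with $f=\psi^2$, it is the Carroll version of the Lovelock black hole,
\begin{equation}
q=\sqrt f\,d\bar t\;,\quad h=\frac{dr^2}{f}+r^2d\Omega^2\;,\quad\theta^1=\frac12\frac{df}{dr}d\bar t\;,\quad\theta^i=0\;,\quad r^nw\Big(\frac{1-f}{r^2}\Big)=\mu\;.\label{bh}
\end{equation}
If $\psi\equiv0$, then $r=r_0$ with $W_r(r_0,1)=0$, and the solution is of Nariai type,
\begin{equation}
q=dt\;,\qquad h=dx^2+r_0^2d\Omega^2\;,\qquad\theta^1=-tVdx\;,\qquad\theta^i=\phi_0\sigma^i\;,\label{nariai}
\end{equation}
with $V=g_r(r_0,1)$ and $\phi_0$ an arbitrary constant.

\subsubsection{Degenerate vacua}\label{deg}

Suppose instead that $y_0$ is a multiple real root of $w$. Take \emph{arbitrary} $q$, $E$, $r$ and $\phi$ with $y_0r^2<1$, and set
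\begin{equation}
\chi=0\;,\qquad\psi=\sqrt{1-y_0r^2}\;,\qquad A=(d\phi-y_0r\,q)/\psi\;.\label{degsol}
\end{equation}
Then $u=y_0r^2$ and $\beta=y_0rq$. On the curve $u=y_0r^2$ we have $W_r=W_u=0$. Differentiating along it gives $W_{rr}=-2y_0rW_{ru}$ and $W_{ru}=-2y_0rW_{uu}$. Hence
\begin{equation}
[W_r]=-2y_0r[W_u]\;,\qquad[W_u]=2y_0rW_{uu}\,\tau/\psi\;,
\end{equation}
and all of \eqref{R} hold. A generic choice has $\tau\neq0$, so the solution has torsion. Together with Section \ref{birk}, this proves the criterion \eqref{crit} for $n\neq4$.

\subsection{A rotating example}

Rotation can be stored in the boost connection, as observed in \cite{Kerroll} for the four-dimensional EH case. Equation \eqref{gensol} extends this to every solution \eqref{bh} of Section \ref{birk}. Let $Z$ be any Killing field of the sphere, let $N=r^{-n-1}\partial_x$, and add to $\theta_{ab}$ the symmetric traceless tensor
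\begin{equation}
\frac{N_aZ_b+Z_aN_b}{w'(u/r^2)}\;.\label{rot}
\end{equation}
The corresponding change of $\bth$ is annihilated by $dx\,\xi_1$, so $\bW_u$ acts on it as $w'(u/r^2)\be^{n-2}$. By \eqref{lin}, $\pi_{ab}$ changes by a constant multiple of $N_aZ_b+Z_aN_b$, a tensor of Bowen-York type \cite{BY}. This tensor is divergence free, because
\begin{equation}
\operatorname{div}Z=0\;,\qquad\operatorname{div}N=-2r'r^{-n-2}\;,\qquad\nabla_NZ=\nabla_ZN=r'r^{-n-2}Z\;.
\end{equation}
Thus \eqref{rot} gives an exact solution. For a second Killing field $\tilde Z$, the flux of $\pi_{ab}\tilde Z^b$ through any sphere is a fixed non-zero multiple of the $L^2$ product of $Z$ and $\tilde Z$ on the unit sphere. These fluxes, which are the angular momenta in the EH case, can therefore take any values.

\section{Five-dimensional Carroll-Cartan gravity}\label{five}

We now set $n=4$ and keep the axial torsion $\chi$.

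\subsection{Field equations}\label{five1}

If $a_2=0$, then \eqref{Rg} gives $\chi=0$ and Section \ref{birk} applies. Otherwise we normalize $a_2=1$ and write
\begin{equation}
w(y)=(y+b)^2-\Delta\;,\qquad b=a_1/2\;,\qquad\Delta=b^2-a_0\;.
\end{equation}
The case $\Delta=0$ falls under Section \ref{deg}, so let $\Delta\neq0$. In terms of
\begin{equation}
z=u+br^2\;,\qquad\gamma=d\psi-brE\;,\qquad\tilde\beta=\beta+brq\;,
\end{equation}
we have $W=z^2-\Delta r^4$, and \eqref{Ra}--\eqref{Rf} become
\begin{equation}
\begin{aligned}
z\gamma&=\psi\,ds-\Delta r^3E\;,&\qquad z\,dE&=2\tau\gamma\;,\\
z\tau&=r\,ds\;,&\qquad z\Q&=-2\tau\tilde\beta\;,\\
z\tilde\beta&=\phi\,ds+\Delta r^3q\;,&\qquad z(dA+b\,qE)&=3\Delta r^2qE+2\tilde\beta\gamma\;.
\end{aligned}\label{F}
\end{equation}
If $z$ vanished at a point, the left column would give $ds=0$ and then $\Delta r^3E=0$, which is impossible. We may thus solve the left column for $\gamma,\tau,\tilde\beta$ and substitute in the right one:
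\begin{equation}
\begin{gathered}
dE=-\frac{2\Delta r^4}{z^3}\,ds\,E\;,\qquad\Q=-\frac{2\Delta r^4}{z^3}\,ds\,q\;,\\
r(dA+b\,qE)-\psi\Q-\phi\,dE=\frac{\Delta r^3}{z^3}\,(3z^2-2\Delta r^4)\,qE\;.
\end{gathered}\label{F2}
\end{equation}
The remaining equation \eqref{Rg} is therefore algebraic,
\begin{equation}
\chi\,(3z^2-2\Delta r^4)=0\;.\label{key}
\end{equation}
For $\Delta<0$ it forces $\chi=0$ everywhere, and Section \ref{birk} applies. To complete the proof of \eqref{crit}, we must show that solutions with $\chi\neq0$ exist for every $\Delta>0$.

\subsection{Solutions with torsion}

Let $\Delta>0$ and consider a connected region where $\chi\neq0$. By \eqref{key}, $z=\ell r^2$ there, and we define
\begin{equation}
\ell=\pm\sqrt{2\Delta/3}\;,\qquad p=b-\tfrac32\ell\;,\qquad K=\tau/r\;.\label{lp}
\end{equation}
The relation $z=\ell r^2$ fixes the axial torsion,
\begin{equation}
s=1-\psi^2+\big(p+\tfrac12\ell\big)r^2\;.\label{s}
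\end{equation}
Equations \eqref{F} and \eqref{F2} now amount to $ds=\ell r^2K$ together with
\begin{equation}
\begin{aligned}
dr&=\psi E+rK\;,&\qquad dE&=-3KE\;,\\
d\psi&=prE+\psi K\;,&\qquad\Q&=-3Kq\;,\\
d\phi&=\psi A-prq+\phi K\;,&\qquad dA+b\,qE&=-3K(\psi q+\phi E)/r\;.
\end{aligned}\label{G}
\end{equation}
Differentiating \eqref{s} turns $ds=\ell r^2K$ into
\begin{equation}
2(\psi^2-pr^2)K=\ell r\psi E\;.\label{K}
\end{equation}
If $\psi^2=pr^2$ at some point, then \eqref{K} gives $\psi=0$ there, so $p=0$. The equation $d\psi=\psi K$ then gives $\psi\equiv0$. Hence either $\psi^2-pr^2$ vanishes nowhere, or $p=0$ and $\psi\equiv0$.

\subsubsection{The generic branch}

If $\psi^2-pr^2$ vanishes nowhere, $K$ is proportional to $E$. So $dE=0$, and locally $E=dx$, with $r$ and $\psi$ depending only on $x$. Write $K=\frac12dX$ and $r=C\ex^{X/2}$. The equations for $dr$ and $d\psi$ become
\begin{equation}
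\psi=C'\ex^{X/2}\;,\qquad C''=pC\;.
\end{equation}
Thus $I=C'^2-pC^2$ is a non-zero constant, and \eqref{K} reads $X'=\ell CC'/I$. Adding a constant to $X$ rescales $C$ but leaves $C^2/I$ unchanged, so we may take $X=\ell C^2/2I$. With \eqref{s}, the result is
\begin{equation}
r=C\ex^{X/2}\;,\qquad\psi=C'\ex^{X/2}\;,\qquad\chi^2=1-I(1-X)\ex^X\;,\qquad X=\frac{\ell C^2}{2I}\;.\label{new}
\end{equation}

The three equations of \eqref{G} still unused are precisely \eqref{sys}, with
\begin{equation}
J=\ex^{-3X/2}\;,\qquad Y=C'\;,\qquad\Phi=\ex^{-X/2}\phi\;,\qquad V=b-\frac{3\ell C'^2}{2I}\;.\label{JYV}
\end{equation}
Here $Y\not\equiv0$, because $I\neq0$ and $C''=pC$. The compatibility condition holds with no restriction on the couplings:
\begin{equation}
(JY')'=(JpC)'=JC'\Big(p-\frac{3\ell}{2}\,\frac{C'^2-I}{I}\Big)=JVY\;.
\end{equation}
So $q$, $A$ and $\phi$ exist, and up to gauge they are given by \eqref{nf} or \eqref{static}. All steps are reversible. Therefore, \emph{for every $\Delta>0$, either sign of $\ell$, and every solution of $C''=pC$ with $I\neq0$, equations \eqref{new}, \eqref{JYV} and \eqref{nf} give a vacuum solution with torsion wherever $C>0$ and $\chi^2>0$.} Section \ref{regular} shows that such regions exist for all $p$ and $\ell$.

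\subsubsection{The tuned branch}

The condition $p=0$ requires $a_1^2=12a_0a_2$, which is the tuning of \cite{CGW,CS1,CS2}. With $\psi\equiv0$ we have $K=dr/r$, and \eqref{G} gives $d(r^3E)=0$ and $\phi=\phi_0r$ with $\phi_0$ constant. Choose coordinates and a boost so that $E=r^{-3}dx$ and $q=r^{-3}dt$. What remains is
\begin{equation}
A=\alpha\,dx\;,\qquad\partial_t(\alpha-\phi_0r^{-3})=-b\,r^{-6}\;,\qquad\chi^2=1+\frac{2a_0}{a_1}r^2\;,\label{tuned}
\end{equation}
and $r(t,x)$ is arbitrary. The value of $\chi^2$ agrees with \cite{CS1,CS2}, where the opposite signature reverses the sign of $a_1$. The solutions in those works have $\psi=0$, which explains why they require the tuning.

\subsection{A regular example}\label{regular}

In the generic branch take $I=1$ and
\begin{equation}
C=\frac{\sinh(\sqrt p\,x)}{\sqrt p}\;,\qquad C=x\;,\qquad C=\frac{\sin(\sqrt{-p}\,x)}{\sqrt{-p}}\;,
\end{equation}
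for $p>0$, $p=0$ and $p<0$ respectively. Since $1-(1-X)\ex^X=X^2\int_0^1\zeta\,\ex^{\zeta X}d\zeta$, we may take
\begin{equation}
\chi=X\Big(\int_0^1\zeta\,\ex^{\zeta X}d\zeta\Big)^{1/2}\;.
\end{equation}
This is real and non-zero wherever $C>0$, which completes the proof of \eqref{crit}.

The solution also extends smoothly to the centre. Regard $x$ as the radius in $\mathbb R^4$, with unit radial vector $m^a$. The functions $X$, $J$ and $\chi$ are analytic and even in $x$, while $r$ is odd with $r'(0)=1$. Hence $h=dx^2+r^2d\Omega^2$ and $q=Jdt$ are smooth. By \eqref{fs}, the space torsion has a vector part $\frac12dX$ and an axial part dual to $(\chi/r)dx$. Both are smooth 1-forms, so $\omega^{ab}$ is smooth in a Cartesian frame. Finally $V=p(1-3X)$, and \eqref{nf} gives
\begin{equation}
\theta^a=-p\,tJ\,(e^a-3Xm^adx)\;,
\end{equation}
which is smooth because $X/x^2$ is.

For $p\geq0$ we obtain a smooth solution on $\mathbb R\times\mathbb R^4$ with complete spatial slices. Its radius $r$ grows or decays faster than any exponential of $x$, so it does not approach a maximally symmetric vacuum. For $p<0$ the argument at the centre applies also at $x=\pi/\sqrt{-p}$, and the solution is smooth on $\mathbb R\times S^4$.

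\section{Consequences for Lorentzian gravity}\label{Lor}

Set $c=1$ and let $n\geq4$. Since $\xi_0^2=0$, equations \eqref{varL} and \eqref{split} show that the Lorentzian Lovelock equations are exactly \eqref{feq} with
\begin{equation}
\bT\mapsto\bT-q\bth\;,\qquad\bR\mapsto\bR+\bth^2\;.\label{subst}
\end{equation}
The general spherically symmetric configuration is again \eqref{ansatz}. The term $\hat L_T$ is exact for $n=4$, and drops out for $n\geq5$ by the reflection argument of Section \ref{red}. In \eqref{fs} and \eqref{R}, the substitution \eqref{subst} amounts to
\begin{equation}
dE\mapsto dE+Aq\;,\qquad\tau\mapsto\tau-\phi q\;,\qquad u\mapsto u+\phi^2\;,\qquad d\psi\mapsto d\psi-\phi A\;.
\end{equation}
The proofs that torsion vanishes, at the start of Section \ref{birk} and in Section \ref{five1}, use \eqref{R} only as algebraic equations at a point. They are unaffected by these replacements. So \eqref{crit} implies $\hat T^A=0$, and the problem reduces to the metric one treated in \cite{Zegers,DF}.

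Conversely, \eqref{subst} is trivial when $\phi=0$ and $A$ is proportional to $q$. This holds for \eqref{degsol} with $\phi=0$, and for \eqref{static}. These Carroll solutions therefore solve the Lorentzian equations as well. Hence \emph{\eqref{crit} is necessary and sufficient for all spherically symmetric vacuum solutions of Lorentzian LC gravity to be torsion free.}

In particular, five-dimensional Einstein-Gauss-Bonnet gravity with $a_2\neq0$ and $a_1^2>4a_0a_2$ has the static vacuum solutions
\begin{equation}
\begin{gathered}
\hat g=-C'^2\ex^{-3X}d\bar t^{\,2}+dx^2+C^2\ex^{X}d\Omega^2\;,\\
\hat\omega^{01}=pC\ex^{-3X/2}d\bar t\;,\quad\hat\omega^{0i}=0\;,\quad\hat\omega^{i1}=C'\ex^{X/2}\sigma^i\;,\quad\hat\omega^{ij}=\bar\omega^{ij}+\chi\epsilon^{ijk}\sigma^k\;,
\end{gathered}\label{lorsol}
\end{equation}
with $C''=pC$ and with $p$, $X$ and $\chi$ given by \eqref{lp} and \eqref{new}. This range of couplings includes the theory without cosmological constant, $a_0=0\neq a_1a_2$. For $p\geq0$ the example of Section \ref{regular} has $C'\geq1$, so it is static and smooth on all of $\mathbb R^5$.

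\section{Conclusions}\label{final}

We have extended Carroll-Cartan gravity to every dimension and removed the assumption of vanishing torsion from its Birkhoff theorem. The results are the following.

\begin{itemize}
\item The polynomial Carroll invariant Lagrangians are those in \eqref{class}. Up to exact forms, all are UR limits of LC Lagrangians.

\item The non-degenerate vacuum solutions without space torsion are described by \eqref{ham} and \eqref{gensol}. The same equations give the exact rotating solutions \eqref{rot}.

\item Spherical symmetry forces the torsion to vanish if and only if \eqref{crit} holds. In that case every spherically symmetric solution is locally \eqref{bh}, continued through the zeros of $f$ by \eqref{nf}, or \eqref{nariai}.

\item In five dimensions with two distinct vacua, the spherically symmetric solutions with $\chi\neq0$ are exactly \eqref{new} and \eqref{tuned}. The first family needs no tuning and has members that are smooth everywhere.

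\item The criterion \eqref{crit} also holds in Lorentzian signature for $n\geq4$, where the new solutions take the form \eqref{lorsol}.
\end{itemize}

We have worked in vacuum throughout. For degenerate vacua we have shown that Birkhoff's theorem fails, but have not classified the solutions. The stability and the charges of \eqref{lorsol} remain to be studied.

\end{document}
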